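\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Approximation of Teichm\"uller Maps in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that approximates the Teichm\"uller distance and constructs a homeomorphism whose dilatation is within a factor $1+\eps$ of the extremal one. For polygons, specified by their prevertices, it runs in time polynomial in the input length and $1/\eps$. It also applies to punctured spheres and to closed surfaces of any genus, with an additional polynomial dependence on bounds for the dilatation and the geometry. The map is a composition of near-identity maps, each taken from a convex space of quasiconformal simplicial maps.
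\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $Y$ be marked hyperbolic Riemann surfaces of the same finite type. By Teichm\"uller's theorem \cite{GL}, exactly one homeomorphism $X\to Y$ respecting the markings has the least possible maximal dilatation $K^*(X,Y)$. The number $d(X,Y)=\frac12\log K^*(X,Y)$ is the Teichm\"uller distance. The extremal map is an affine stretch in the coordinates of some quadratic differential, but the theorem does not say which one. This paper is concerned with computing the distance, and a nearly extremal map, to a prescribed accuracy.

For conformal maps of polygons the corresponding problem has a fast solution, due to Bishop \cite{Bi}. For extremal maps, Weber, Myles and Zorin \cite{WMZ} gave a practical method without a guarantee of optimality. Lui, Gu and Yau \cite{LGY} studied the convergence of an iteration on Beltrami differentials in the continuous setting. Combinatorial formulas such as Rafi's \cite{Ra} determine $d$ up to additive and multiplicative constants. The closest earlier work is that of Goswami, Gu, Pingali and Telang \cite{GGPT}, who formulated the approximation problem for polygons and punctured spheres. Their iteration converges in polynomially many steps, but each step solves differential equations exactly. Their discrete algorithm assumes the existence of two subroutines, for composing and inverting quasiconformal maps, and it matches the marked points only approximately. We know of no earlier unconditional algorithm with a polynomial bound on its running time.

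We treat two kinds of Teichm\"uller space $\T$. Each has standard coordinates, given by a local diffeomorphism $x$ from $\T$ to a real vector space $V$.
\begin{itemize}
\item[(S)] \emph{Spheres} with $n\ge4$ marked points $z_1=0$, $z_2=1$, $z_3,\dots,z_{n-1}$, $z_n=\infty$. Here $x=(z_3,\dots,z_{n-1})$. A simplicial map is a continuous piecewise affine map of the plane.
\item[(H)] \emph{Closed hyperbolic surfaces} of genus $g\ge2$. Here $x=(\ell_j,\vartheta_j)$ lists the Fenchel--Nielsen lengths and twists of a given pants decomposition, with twists measured in length units. A simplicial map is continuous, and projective in the hyperboloid model on each face of a geodesic triangulation.
\end{itemize}
The input is a path from $X$ to $Y$ that is polygonal in these coordinates and has rational vertices. In case (S) this is a motion of the points, which specifies the homotopy class. We call an integer $N\ge10$ \emph{admissible} if
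\begin{itemize}
\item the input has at most $N$ bits;
\item $K^*(X,Z)\le N$ for every $Z$ on the path;
\item in case (H), the coordinates of $X$ have modulus at most $N$ and its systole is at least $1/N$.
\end{itemize}

\begin{thm}\label{t:main}
There is a deterministic algorithm which, given such a path, an admissible $N$ and $\eps\in(0,1)$, uses $(N/\eps)^{O(1)}$ bit operations and returns:
\begin{enumerate}
\item a rational number within $\eps$ of $d(X,Y)$;
\item a list of simplicial homeomorphisms whose composition $\Phi:X\to Y$ respects the markings and satisfies $K(\Phi)\le(1+\eps)K^*(X,Y)$.
\end{enumerate}
The exponent is absolute. In particular it does not depend on $n$ or $g$.
\end{thm}

The marked points are matched exactly, and the bound on the dilatation holds on the whole surface. The map $\Phi$ can be evaluated in polynomial time, factor by factor. In the following two situations the straight segment serves as the path, so only $X$ and $Y$ have to be supplied.

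\begin{cor}\label{c:polygons}
Let $z_1<\dots<z_{n-1}$ and $z'_1<\dots<z'_{n-1}$ be rational numbers with $b$ bits in total, and let $z_n=z_n'=\infty$. In time $(b/\eps)^{O(1)}$ one can compute a self-homeomorphism of the closed upper half-plane that takes each $z_j$ to $z_j'$ and whose dilatation is within a factor $1+\eps$ of the least possible.
\end{cor}

This is a fully polynomial approximation scheme for the polygon mapping problem as formulated in \cite{GGPT}.

\begin{cor}\label{c:closed}
Let $X$ and $Y$ be closed surfaces with rational Fenchel--Nielsen coordinates, $b$ bits in total, satisfying $1/L\le\ell_j\le\log L$ and $|\vartheta_j|\le L$. Then the output of Theorem \ref{t:main} can be computed in time $(bL/\eps)^{O(1)}$.
\end{cor}

In general the running time in Theorem \ref{t:main} is polynomial in the dilatation, not in its logarithm. The exponent is large and we make no claim of practicality. Punctured surfaces of positive genus are not treated.

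Our starting point is Lipman's approach to the uniformization of polyhedral surfaces \cite{Li13}, which builds on \cite{Li12}. The condition $|\beta|\le k|\alpha|$ on an affine map $\alpha z+\beta\bar z$ is not convex. Lipman replaces it by the convex condition
\begin{equation}\label{e:cone}
|\beta|\le k\re(e^{-i\tau}\alpha),
\end{equation}
where $\tau$ is a guess for the rotation of the face. He then shows that the resulting space of simplicial maps is non-empty by sampling the unknown map. For a conformal map a rough guess suffices. For an extremal map of fixed dilatation greater than one, $\tau$ would have to be known to within $O(\sqrt\eps)$. We avoid guessing by cutting the map into many factors close to the identity, for which $\tau=0$ is accurate enough. The unknowns are then the intermediate surfaces.

The proof has three parts. In Section \ref{s:feas} we use convex spaces and sampling to compute the infinitesimal Teichm\"uller norm, together with nearly optimal maps between nearby surfaces. In Section \ref{s:approx} we prove that a chain of surfaces whose speed is not nearly minimal can be improved by a small perturbation. We also prove that the norm is convex, jointly in the point and the vector, up to an error $s^{4/3}$ at scale $s$. Teichm\"uller geometry lacks global convexity, since even its balls can fail to be convex \cite{FR}, but this local estimate is enough to find the perturbation. Section \ref{s:alg} assembles the algorithm, which is a form of Birkhoff's curve shortening.

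\section{Coordinates and the Teichm\"uller norm}\label{s:coord}

Throughout, $C$ and the constants in $O(\cdot)$ are absolute, and $M$ stands for a power $N^C$. Both may increase from one occurrence to the next. Let $\B\subset\T$ be the ball of radius $\log N+10$ about $X$. What we prove for $\B$ holds with the same proof on its $1$-neighbourhood, and we use this without comment.

For a Beltrami differential $\nu$ on $Z$ with supremum norm $\|\nu\|<1$, let $Z_\nu\in\T$ be the deformed surface. Put $\Theta_Z(\nu)=x(Z_\nu)-x(Z)$ and $P_Z=D\Theta_Z(0)$. The Teichm\"uller norm on $V$ is
$$F_Z(\xi)=\min\{\|\nu\|:P_Z\nu=\xi\}.$$
Let $Q(Z)$ be the set of holomorphic quadratic differentials with $\int|q|=1$, and set
$$I(\nu,q)=\int\frac{\big|1+\nu q/|q|\big|^2}{1-|\nu|^2}\,|q|.$$
We use the following classical facts.

\begin{itemize}
\item[(F1)] $F_Z(P_Z\nu)=\max_{q\in Q(Z)}\re\int\nu q$, and $d$ is the path metric of $F$. Any two points lie on a geodesic, and the unit speed geodesics through $Z$ are $t\mapsto Z_{\tanh(t)\bar q/|q|}$ \cite{GL}.
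\item[(F2)] (Reich--Strebel, see \cite{GL}.) $I(-\nu,q)\ge1/K^*(Z,Z_\nu)$ for all $q\in Q(Z)$.
\item[(F3)] For an essential simple closed curve $c$, let $e_c(Z)=\frac12\log\Ext_Z(c)$, where $\Ext$ is extremal length. Then $d(Z,Z')=\sup_c(e_c(Z')-e_c(Z))$ \cite{Ke}. If $q_c\in Q(Z)$ is the Jenkins--Strebel differential of $c$, the length-area inequalities behind Gardiner's formula \cite{Ga} read
$$I(-\nu,q_c)^{-1}\le\Ext_{Z_\nu}(c)/\Ext_Z(c)\le I(\nu,q_c).$$
Hence $e_c(Z_\nu)=e_c(Z)+\re\int\nu q_c+O(\|\nu\|^2)$ for $\|\nu\|\le\frac12$.
\item[(F4)] (Wolpert \cite{Wo}, see also \cite{IT}.) Lengths of closed geodesics change by at most a factor $K^*$. The Weil--Petersson form is a universal constant times $\sum d\ell_j\wedge d\vartheta_j$.
\item[(F5)] For $\mu$ in the unit ball of $L^\infty(\C)$, let $w^\mu$ be the quasiconformal map of the sphere with coefficient $\mu$, normalized at three points. Its values are holomorphic in $\mu$ (Ahlfors--Bers, see \cite{Ah1}). The cross-ratio $\lambda(\mu)$ of the images of four distinct points omits $0,1,\infty$. Write $\langle\lambda\rangle=1+|\log|\lambda||$. Schottky's theorem in Ahlfors' form \cite{Ah2}, applied to $\lambda^{\pm1}$, gives
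$$\langle\lambda(\mu)\rangle\le C\,\frac{1+\|\mu\|}{1-\|\mu\|}\,\langle\lambda(0)\rangle .$$
By the Borel--Carath\'eodory and Cauchy estimates, the first three derivatives of $\log\lambda$ are then at most $C\langle\lambda(0)\rangle$ on $\|\mu\|\le\frac12$.
\end{itemize}

We compare $F_Z$ with an explicit norm $|\cdot|_Z$. In case (H) this is the maximum norm. In case (S), $|\xi|_Z$ is the largest modulus of a real or imaginary part of the numbers $(\xi_i-\xi_j)/(z_i-z_j)$, $i<j<n$, where $\xi_1=\xi_2=0$.

\begin{lem}\label{l:chart}
Let $Z\in\B$.
\begin{enumerate}
\item In case (S), $|\log|z_i-z_j||\le M$ for $i<j<n$. In case (H), the coordinates have modulus at most $M$ and the systole is at least $1/M$.
\item On $\|\nu\|\le1/M$, the first three derivatives of $\Theta_Z$ have norm at most $M$ with respect to $|\cdot|_Z$.
\item $M^{-1}|\xi|_Z\le F_Z(\xi)\le M|\xi|_Z$.
\end{enumerate}
\end{lem}

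\begin{proof}
The first inequality in (3) follows from (2), so we prove the rest. Note that $K^*(X,Z)\le M$.

In case (S), each $z_i-z_j$ is, up to sign, a product of at most two cross-ratios, namely $z_i$ and $(z_i-z_j)/z_i$. These have $\langle\lambda\rangle=O(N)$ at $X$. Applying (F5) at $X$ gives (1), and applying it at $Z$ gives (2). The assignment $z_j\mapsto\xi_j$ extends to a function $v$ on $\C$ with Lipschitz constant $O(|\xi|_Z)$. The maps $\id+tv$ show that $F_Z(\xi)=O(|\xi|_Z)$.

In case (H), lift the $j$th pants curve to the axis $(0,\infty)$ of $\gamma(z)=e^{\ell_j}z$ in the upper half-plane. The twist is the signed distance between the feet of the common perpendiculars to two lifts $(a,b)$ and $(a',b')$ of pants curves, one on each side, which are determined by the marking. Thus
$$\ell_j=\log\frac{\gamma(a)}{a},\qquad \pm\vartheta_j=\frac12\Big(\log\Big|\frac{a'}a\Big|+\log\Big|\frac{b'}b\Big|\Big).$$
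Since $(a,b)$ is disjoint from its image under $\gamma$, we have $|\log(b/a)|\le\ell_j$, and likewise for $(a',b')$. So the three cross-ratios displayed have $\langle\lambda\rangle\le1+\ell_j+|\vartheta_j|$. Lift Beltrami differentials to the half-plane and extend them by reflection. Then (F5) gives the bound on the coordinates, and (2), as before. The systole bound follows from (F4).

By (2), the differential of each coordinate is $\nu\mapsto\re\int\nu q$ for a holomorphic $q$ with $\int|q|\le M$. Its Hamiltonian vector field is represented by a universal multiple of $i\bar q/dA$, where $dA$ is the hyperbolic area form. The mean value inequality on embedded discs of radius $1/M$ gives $\|\bar q/dA\|\le M$. By (F4) these Hamiltonian fields are, up to constants, the coordinate vector fields. Hence $F_Z(\xi)\le M|\xi|_Z$.
\end{proof}

We write $Z+\xi$ for the endpoint of the lift to $\T$, starting at $Z$, of the segment from $x(Z)$ to $x(Z)+\xi$. Part (1) of the next lemma shows that a whole ball in $V$ lifts, so small vectors can be added in any order.

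\begin{lem}\label{l:local}
Let $Z\in\B$ and $\delta=F_Z(\xi)\le1/M$. Then:
\begin{enumerate}
\item $Z+\xi=Z_{\nu(\xi)}$, where $\nu(0)=0$ and the first two derivatives of $\xi\mapsto\nu(\xi)$ are at most $M$;
\item $|F_{Z+\xi}(\zeta)-F_Z(\zeta)|\le M\delta F_Z(\zeta)$ for all $\zeta\in V$;
\item $|d(Z,Z+\xi)-\delta|\le M\delta^2$;
\item $|d(Z-\xi,Z+\xi)-2\delta|\le M\delta^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Lifting an Auerbach basis of $(V,F_Z)$ gives a linear right inverse of $P_Z$ of norm at most $\dim V\le N$. The inverse function theorem on its image, with Lemma \ref{l:chart}, gives (1). Next,
$$F_{Z_\nu}(\zeta)=\min\{\|\lambda/(1-|\nu|^2)\|:D\Theta_Z(\nu)\lambda=\zeta\},$$
and $D\Theta_Z(\nu)$ is within $M\|\nu\|$ of the quotient map $P_Z$. This gives (2).

Let $r=d(Z,Z+\xi)$, which is at most $M\delta$ by (1). Taylor's formula along the geodesic from $Z$ gives $\xi=r\zeta+O(Mr^2)$ with $F_Z(\zeta)=1$. This proves (3).

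For (4), let $2r=d(Z-\xi,Z+\xi)$. Let $W$ be the midpoint of the geodesic and $\zeta$ its unit tangent there. Expand $\Theta_W$ at the two endpoints. The quadratic terms cancel in the difference, and the linear terms cancel in the sum, so
$$\xi=r\zeta+O(Mr^3),\qquad x(Z)-x(W)=O(Mr^2).$$
By (2), $F_Z(\xi)=r+O(Mr^3)$.
\end{proof}

\section{Feasibility}\label{s:feas}

We first solve the problem for nearby surfaces, by a single linear program.

\begin{thm}\label{t:feas}
Let $Z\in\B$ and $\xi\in V$ have rational coordinates, let $F_Z(\xi)\le M$, and let $0<\eta<1$. In time polynomial in $N/\eta$ and the length of the data one can compute $F_Z(\xi)$ to within $\eta$. For any given rational $0<t\le(\eta/N)^C$ one can also compute a simplicial homeomorphism $\Phi_t:Z\to Z+t\xi$, respecting the markings, with
$$\tfrac12\log K(\Phi_t)\le t\,(F_Z(\xi)+\eta).$$
\end{thm}

The optimal vector field is too rough to be sampled, so we smooth it first. In case (S), let $r_0$ be a power of two between $\frac1{20}$ and $\frac1{10}$ of the least distance between marked points, and put $r(z)=\max(r_0,\min_{j<n}|z-z_j|)$. In case (H), write $Z=\HH/\Gamma$ and let $r$ be a constant $1/M$ smaller than a tenth of the injectivity radius.

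\begin{lem}\label{l:smooth}
There is a linear smoothing operator $v\mapsto\tilde v$ on continuous vector fields that fixes holomorphic fields, commutes with $\Gamma$ in case (H), and satisfies
$$|\tilde v-v|\le C\eta r\|\db v\|,\qquad\|\db\tilde v\|\le(1+C\eta)\|\db v\|.$$
If $H$ is holomorphic and $|v-H|\le Ar(p)$ within distance $r(p)$ of $p$, then $|\nabla^j(\tilde v-H)(p)|\le CA\eta^{-j}r(p)^{1-j}$ for $j\le2$.
\end{lem}

\begin{proof}
Take a cover by discs with centres $p_a$, radii $r_a=r(p_a)/10$ and bounded overlap. Take a subordinate partition of unity with $|\nabla^j\chi_a|\le Cr_a^{-j}$. In case (H) choose both to be $\Gamma$-invariant. Let $v_a$ be the convolution of $v$ with a radial mollifier of radius $\eta r_a$, in the coordinate $z$ or in the Poincar\'e disc centred at $p_a$. Put $\tilde v=\sum\chi_av_a$.

A radial mollifier minus the Dirac mass equals $\db k$, where $k$ is supported in the same disc and $|k(z)|\le1/(\pi|z|)$. Thus $v_a-v=k*\db v$. This gives the first bound and shows that holomorphic fields are fixed. The second bound follows from
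$$\db\tilde v=\sum\chi_a\db v_a+\sum(v_a-v)\db\chi_a.$$
For the last, apply the operator to $v-H$ and differentiate the kernels.
\end{proof}

In case (H) we also need a mesh. Its construction is deferred to Appendix \ref{a:lemmas}.

\begin{lem}\label{l:mesh}
In case (H), for $h\le1/M$, one can compute a $\Gamma$-invariant geodesic triangulation of $\HH$ with edge lengths in $[h/C,Ch]$ and angles at least $1/C$. One can also attach to each vertex $a$, equivariantly, three endpoints of lifts of pants curves whose mutual visual angles at $a$ are at least $1$. The time is polynomial in $N/h$ and the length of the data.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:feas}]
By rescaling we may assume that $F_Z(\xi)\le1$ and that $\eta$ is below a small absolute constant. It is enough to obtain errors $C\eta$. In each case we define a convex space $U(k)$ by polynomially many linear constraints and one constraint $|\beta_f|\le k$ for each face $f$, where $\beta_f$ is an affine function of the unknowns. We show:
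\begin{itemize}
\item[(A)] for $k\le2$ and $t\le(\eta/N)^C$, every element of $U(k)$ yields a simplicial homeomorphism $\Phi_t:Z\to Z+t\xi$, respecting the markings, with $\frac12\log K(\Phi_t)\le t(k+C\eta)$;
\item[(B)] $U(F_Z(\xi)+C\eta)$ is not empty.
\end{itemize}
Letting $t\to0$ in (A) shows that $F_Z(\xi)\le k+C\eta$ whenever $U(k)\neq\emptyset$. So it suffices to minimize $k$. Replace the discs $|\beta_f|\le k$ by multiples of a rational polygon with $O(1/\eta)$ sides. This is a linear program of polynomial size, and the optimum changes by $O(\eta)$.

\smallskip
\emph{Case (S).} Choose $2\le R_0\le e^M$ with $|z_j|\le R_0$ for $j<n$. Let $R_1=R_0/\eta$, and let $R$ be a power of two with $\log(R/R_1)$ comparable to $\eta^{-1}\log R_1$. Put $A=M/\eta$, $\Lambda=CA/\eta$ and $h=\eta^3/A$.

Starting from $[-4R,4R]^2$, split a square into four whenever its side exceeds $h$ times the value of $r$ at its centre. Since $r$ is $1$-Lipschitz, adjacent final squares differ in side by at most a factor two. Join the centre of each to the vertices on its boundary, as in quadtree meshing \cite{BEG}. All faces are right isosceles triangles of size comparable to $hr$. Their number is $O(h^{-2}\int r^{-2})=O(h^{-2}n\log(R/r_0))$.

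Let $U(k)$ consist of the simplicial functions $v$, equal to $\alpha_fz+\beta_f\bar z+\mathrm{const}$ on the face $f$, that vanish on and outside the boundary of the big square and satisfy
$$v(z_j)=\xi_j,\qquad|\beta_f|\le k,\qquad|\re\alpha_f|\le\Lambda,\qquad|\operatorname{Im}\alpha_f|\le\Lambda .$$
Put $\Phi_t=\id+tv$. For small $t$ the function $tv$ is $\frac12$-Lipschitz, so these maps form an isotopy that moves the marked points along the segment. Each face satisfies \eqref{e:cone} with $\tau=0$ and parameter $tk/(1-t\Lambda)$. This proves (A).

For (B), take $\nu$ with $P_Z\nu=\xi$ and $\|\nu\|=F_Z(\xi)$. With $w^\mu$ normalized at $0,1,\infty$, the field
$$v(z)=\frac{d}{dt}\Big|_{t=0}w^{t\nu}(z)=-\frac{z(z-1)}\pi\int\frac{\nu(w)\,dA(w)}{w(w-1)(w-z)}$$
has $\db v=\nu$ and $v(z_j)=\xi_j$; here $dA$ is Lebesgue measure. Applying (F5) to $z$ and $(z-z')/z$, with $|z|\ge|z'|$, gives
\begin{equation}\label{e:loglip}
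|v(z)-v(z')|\le C|z-z'|\big(1+\log^+|z|+\big|\log|z-z'|\big|\big).
\end{equation}

We make $v$ compactly supported. Write $v=v_1+v_2$, where the terms are the contributions of $|w|\le R_1$ and $|w|>R_1$. Both satisfy \eqref{e:loglip}. On $|z|\le R_0$ the field $v_2$ is holomorphic with $|v_2'|\le CR_0/R_1=C\eta$. Replace $v_2$ by its composition with the nearest-point retraction onto this disc. Outside $|z|\le R_1$ the function $v_1/z$ is holomorphic, including at infinity. So the new sum is $O(|z|\log R_1)$ there. Multiply it by the cut-off function that is $1$ for $|z|\le R_1$, is $0$ for $|z|\ge R$, and is affine in $\log|z|$ in between. The result $v_3$ satisfies $v_3(z_j)=\xi_j$ and $\|\db v_3\|\le F_Z(\xi)+C\eta$. By \eqref{e:loglip}, its oscillation within distance $r(p)$ of any point $p$ of the square is at most $Ar(p)$.

Now sample $\tilde v_3$ at the vertices. By Lemma \ref{l:smooth} with $H$ constant, interpolation changes the gradient by $O(Ah/\eta^2)=O(\eta)$. The interpolant takes the value $\xi_j+O(\eta r_0)$ at $z_j$. Remove this error by adding a multiple of a simplicial bump function that equals $1$ at $z_j$, is supported within $3r_0$ of $z_j$, and has gradient $O(1/r_0)$. We obtain an element of $U(F_Z(\xi)+C\eta)$.

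\smallskip
\emph{Case (H).} Put $\Lambda=M/\eta^2$ and $h=\eta/\Lambda$, and take the triangulation of Lemma \ref{l:mesh}. View $\HH$ as the hyperboloid in $\R^3$. Let $\gamma\mapsto\gamma_t$ be the holonomy of $Z+t\xi$, obtained by gluing right-angled hexagons with one corner held fixed. For an endpoint $p$ of a lifted pants curve, let $p_t$ be the corresponding endpoint at time $t$. Let $g_a(t)$ be the isometry taking the triple attached to the vertex $a$ to the corresponding triple at time $t$. Then $g_{\gamma a}(t)=\gamma_tg_a(t)\gamma^{-1}$.

By Lemma \ref{l:local}(1), $p\mapsto g_a(t)^{-1}p_t$ is the boundary map of the quasiconformal self-map of the disc that has coefficient $\nu(t\xi)$ and fixes the triple of $a$. Work in the disc centred at $a$, where this triple is well separated. With this normalization $|w^\mu|\le2$ on the closed disc for $\|\mu\|\le1/C$, by compactness of normalized quasiconformal maps. By (F5) and Cauchy's estimates, the first two $\mu$-derivatives of $w^\mu$ are $O(1)$ there. It follows that for adjacent vertices $a,b$, and in an orthonormal frame at $a$,
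\begin{equation}\label{e:frames}
\Big\|\frac{d^j}{dt^j}\,g_a(t)^{-1}g_b(t)\Big\|\le M\qquad(j=1,2,\ \ |t|\le1/M).
\end{equation}

The unknowns are a $\Gamma$-invariant family of tangent vectors $y_a\in T_a\HH$. On each face, $\Phi_t$ is the projective map induced by the linear map that sends each vertex $b$ to $g_b(t)(b+ty_b)$. These maps agree on edges and are equivariant. Choose equivariantly a vertex $a$ of each face $f$. Let $B_f(t)$ be this linear map followed by $g_a(t)^{-1}$, written in an orthonormal frame at $a$. Then $B_f(0)$ is the identity, and $L_f=B_f'(0)$ is affine in the unknowns. Let $v_f$ be the vector field on $\HH$ induced by $L_f$, and let $\beta_f=\db v_f(a)$. Define $U(k)$ by requiring that $|\beta_f|\le k$ and that all entries of $L_f$ and $y_a$ have modulus at most $\Lambda$.

If $f$ has vertices $a,b,c$, then $a$, $(b-a)/h$, $(c-a)/h$ is a basis of bounded condition number. By \eqref{e:frames}, in the disc coordinate at $a$,
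$$g_a(t)^{-1}\Phi_t=\id+tv_f+O(t^2M\Lambda^2/h)\quad\text{in }C^1(f).$$
Also $\|v_f\|_{C^2(f)}=O(\Lambda)$, so $|\db v_f|\le k+C\eta$ on $f$. This gives the dilatation bound in (A). No face degenerates as $t$ grows from $0$, so the angle sums at the vertices remain $2\pi$. Thus $\Phi_t$ descends to a covering $Z\to Z+t\xi$ that induces the isomorphism $\gamma\mapsto\gamma_t$. It is therefore a homeomorphism respecting the markings.

For (B), take $\nu$ with $P_Z\nu=\xi$ and $\|\nu\|=F_Z(\xi)$. Beltrami differentials representing the same tangent vector induce the same infinitesimal motion of the circle, up to Killing fields \cite{Ah1}. So there is a field $v$ on the closed disc with $\db v=\nu$ whose value at each endpoint $p$ is the velocity of $p_t$. Let $\dot g_a$ be the Killing field $g_a'(0)$. Then $v-\dot g_a$ is the derivative of $w^{t\nu}$ normalized at the triple of $a$. Hence it depends equivariantly on $a$ and is $O(1)$ near $a$. By Lemma \ref{l:smooth}, $\tilde v-\dot g_a$ has $C^2$ norm at most $M/\eta^2$ near $a$.

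Set $y_a=(\tilde v-\dot g_a)(a)$. Then $L_fb=(\tilde v-\dot g_a)(b)$ at each vertex $b$ of $f$. If the exponent in the definition of $\Lambda$ is large enough, the entries of $L_f$ and $y_a$ are at most $\Lambda/2$. The fields $v_f$ and $\tilde v-\dot g_a$ agree at the three vertices and have $C^2$ norm $O(\Lambda)$. Their gradients therefore differ by $O(\Lambda h)=O(\eta)$, which proves (B).

The coefficients of this program are not rational. They are elementary functions of the data, and can be computed to polynomially many digits in polynomial time. The unknowns are bounded by $\Lambda$ and the sample has room to spare, so rounding the coefficients costs only $O(\eta)$.
\end{proof}

\section{Approximation}\label{s:approx}

We next study polygonal approximations to a Teichm\"uller geodesic. The first ingredient is the approximate convexity of the norm.

\begin{lem}\label{l:convex}
Let $Z\in\B$ and $F_Z(\zeta)\le N$, and let $F_Z(\xi),F_Z(\omega)\le s\le1/M$. Then
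$$2F_Z(\zeta)\le F_{Z+\xi}(\zeta+\omega)+F_{Z-\xi}(\zeta-\omega)+Ms^{4/3}.$$
\end{lem}

\begin{proof}
By (F3) and Lemma \ref{l:local}(1),
$$|e_c(W+y)+e_c(W-y)-2e_c(W)|\le MF_W(y)^2,$$
uniformly in $c$. Kerckhoff's formula then gives
$$2d(W,W')\le d(W+y,W'+y')+d(W-y,W'-y')+M\big(F_W(y)^2+F_{W'}(y')^2\big).$$
Let $\delta=s^{2/3}$, and take
$$W=Z-\delta\zeta,\quad W'=Z+\delta\zeta,\quad y=\xi-\delta\omega,\quad y'=\xi+\delta\omega.$$
The three pairs of points are symmetric about $Z$, $Z+\xi$ and $Z-\xi$. Apply Lemma \ref{l:local}(4) to each pair and divide by $2\delta$. The total error is $M(\delta^2+s^2/\delta)=2Ms^{4/3}$.
\end{proof}

Fix an integer $m\ge M$. It is important that none of the constants $M$ below depends on $m$. A \emph{chain} is a sequence $\ZZ=(Z_0,\dots,Z_m)$ with $Z_0=X$ and $Z_{i+1}=Z_i+\zeta_i/m$. Its \emph{speed} is
$$J(\ZZ)=\max_iF_{Z_i}(\zeta_i).$$
We call it \emph{tame} if $J(\ZZ)\le\log N+3$. By Lemma \ref{l:local}(2), the polygonal path through a tame chain, parametrized by $[0,1]$, stays in $\B$ and has speed at most $J(\ZZ)+M/m$. In particular
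\begin{equation}\label{e:upper}
d(Z_0,Z_m)\le J(\ZZ)+M/m.
\end{equation}

A \emph{variation} of a tame chain is a sequence $u=(u_0,\dots,u_m)$ in $V$ with $u_0=u_m=0$. Put
$$\|u\|=\max_{i<m}\max\big\{|u_i|_{Z_i},\ m|u_{i+1}-u_i|_{Z_i}\big\},\qquad\phi(u)=J(\ZZ+u),$$
where $\ZZ+u$ has nodes $Z_i+u_i$. By Lemmas \ref{l:chart} and \ref{l:local}, $\phi$ is defined and $M$-Lipschitz on the ball $\|u\|<1/M$.

\begin{lem}\label{l:subgrad}
For each $u$ in a ball $\|u\|<1/M$ there is a linear form $p_u$ of norm at most $M$ such that, for all $u'$ in that ball,
\begin{equation}\label{e:subgrad}
\phi(u')\ge\phi(u)+p_u(u'-u)-M\|u'-u\|^{4/3}.
\end{equation}
\end{lem}

\begin{proof}
We use the usual dyadic argument for semiconvex functions. Let $y=u'-u$ and $\psi(t)=(\phi(u+ty)-\phi(u))/t$. Lemma \ref{l:convex}, applied to the link that realizes $\phi(u+ty/2)$, gives
$$\psi(t/2)\le\psi(t)+Mt^{1/3}\|y\|^{4/3}.$$
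Summing over $t=1,\frac12,\frac14,\dots$ proves \eqref{e:subgrad} with $p_u=D\phi(u)$ wherever $\phi$ is differentiable. Such points are dense by Rademacher's theorem, and the general case follows by taking limits.
\end{proof}

The second ingredient rules out spurious local minima of $J$, with a polynomial margin. Steps 1 and 2 of its proof are a quantitative form of the Hamilton--Krushkal--Reich--Strebel criterion, on which the iteration of \cite{GGPT} also rests.

\begin{thm}\label{t:descent}
Let $\ZZ$ be a tame chain with $J(\ZZ)\ge d(Z_0,Z_m)+\eps$, where $0<\eps\le1$. For every $0<s\le1/M$ there is a variation $u$ with $\|u\|\le s$ and
$$\phi(u)\le\phi(0)-s\eps^2/M+Ms^2+M/m.$$
\end{thm}

\begin{proof}
It suffices to obtain $\|u\|\le Ms$, since $s$ can then be rescaled. Let $\rho$ be the distance on the unit disc with line element $|d\mu|/(1-|\mu|^2)$. Put $W=Z_m$ and $\ell=J(\ZZ)+M/m$, so that $d(Z_i,Z_{i+1})\le\ell/m$ and $e^\ell\le M$. Let $\mu_i$ be the Beltrami differential on $W$ of the composition of the extremal maps $Z_m\to Z_{m-1}\to\dots\to Z_i$. Then
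$$W_{\mu_i}=Z_i,\qquad\mu_m=0,\qquad\rho(\mu_i,\mu_{i+1})\le\ell/m\quad\text{a.e.}$$
Write $\kappa=\mu_0$ and $k=\tanh\ell$, so that $\|\kappa\|\le k$.

\smallskip
\emph{Step 1: $\kappa$ has a shorter infinitesimal representative.} For $q\in Q(W)$, (F2) gives
$$e^{-2(\ell-\eps)}\le I(-\kappa,q)\le\frac{1+k^2-2\re\int\kappa q}{1-k^2}=e^{-2\ell}\Big(1+\frac{2(k-\re\int\kappa q)}{(1-k)^2}\Big).$$
Hence $\re\int\kappa q\le k-\gamma$, where $\gamma=\eps(1-k)^2\ge\eps/M$. By (F1) there is a $\kappa'$ with $P_W\kappa'=P_W\kappa$ and $\|\kappa'\|\le k-\gamma$.

\smallskip
\emph{Step 2: a new endpoint.} Let $E(w)=w\tanh(|w|)/|w|$ be the exponential map of $\rho$ at $0$. Put
$$\theta=\sqrt\gamma/5,\qquad w=\theta(\kappa-\kappa'),\qquad\lambda=E(w).$$
Then $P_Ww=0$ and $|\lambda-w|\le\frac83\theta^3$. Both $\lambda$ and $\theta\kappa$ lie in the disc of Euclidean radius $2\theta$, where the density of $\rho$ is at most $1+5\theta^2$. So $\rho(\theta\kappa,\lambda)\le\theta(k-\gamma)+9\theta^3$. Also $\rho(\kappa,\theta\kappa)\le\artanh|\kappa|-\theta|\kappa|\le\ell-\theta k$. Adding these,
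$$\rho(\kappa,\lambda)\le\ell-\gamma'\quad\text{a.e.},\qquad\gamma'=\gamma^{3/2}/10\ge\eps^2/M.$$

\smallskip
\emph{Step 3: pointwise straightening.} Let $G_s(a,b)$ be the point at fraction $s$ along the $\rho$-geodesic from $a$ to $b$. It commutes with rotations, so it acts on Beltrami differentials. Define
$$\lambda_i=G_{i/m}(\kappa,\lambda),\qquad\mu_i^s=G_s(\mu_i,\lambda_i).$$
The distance between two constant speed geodesics of the hyperbolic plane is convex, so
$$\rho(\mu^s_i,\mu^s_{i+1})\le(\ell-s\gamma')/m.$$
We have $\mu_0^s=\kappa$ and $\mu_m^s=E(sw)=sw+O(s^3)$. As $P_Ww=0$, Lemmas \ref{l:chart} and \ref{l:local} give $d(W_{\mu_m^s},W)\le Ms^2$. Composing with the extremal map between these two surfaces, we find $\chi$ with $\|\chi\|\le Ms^2$ and $W_{\mu_m^s+\chi}=W$. Put $\tilde\mu_i=\mu_i^s+(i/m)\chi$. The surfaces $W_{\tilde\mu_i}$ run from $Z_0$ to $Z_m$.

All values involved lie within $\rho$-distance $\ell+2$ of $0$. There the density of $\rho$ and its gradient are at most $M$. Hence
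\begin{equation}\label{e:short}
d(W_{\tilde\mu_i},W_{\tilde\mu_{i+1}})\le\|\rho(\tilde\mu_i,\tilde\mu_{i+1})\|\le(\ell-s\gamma'+Ms^2)/m.
\end{equation}

\smallskip
\emph{Step 4: the variation is small.} With $T_a(z)=(z+a)/(1+\bar az)$ we have $G_s(a,b)=T_aE(sE^{-1}T_a^{-1}b)$. So on the region above, $(a,b)\mapsto G_s(a,b)-a$ has $C^1$ norm at most $Ms$. The differences $\Delta_i=\tilde\mu_i-\mu_i$ therefore satisfy
$$\|\Delta_i\|\le Ms,\qquad\|\Delta_{i+1}-\Delta_i\|\le Ms/m.$$
Let $\Xi(\mu)=x(W_\mu)$. Near $\mu_i$, the map $\Xi-x(Z_i)$ is $\Theta_{Z_i}$ composed with the change of base point, which acts pointwise by $T_{\mu_i}^{-1}$ and a rotation. By Lemma \ref{l:chart}(2), its first two derivatives are at most $M$ on $\|\mu-\mu_i\|\le1/M$, with respect to $|\cdot|_{Z_i}$. Put
$$u_i=\Xi(\tilde\mu_i)-\Xi(\mu_i)=\int_0^1D\Xi(\mu_i+t\Delta_i)\Delta_i\,dt.$$
Since $\|\mu_{i+1}-\mu_i\|\le\ell/m$, we get $|u_i|_{Z_i}\le Ms$ and $|u_{i+1}-u_i|_{Z_i}\le Ms/m$. Finally $Z_i+u_i=W_{\tilde\mu_i}$, and Lemma \ref{l:local}(3) turns \eqref{e:short} into the stated bound on $\phi(u)$.
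\end{proof}

\section{Chains of simplicial quasiconformal mappings}\label{s:alg}

Three facts about a tame chain are now available.
\begin{enumerate}
\item \textbf{Evaluation:} its speed can be computed to any inverse polynomial accuracy (Theorem \ref{t:feas}).
\item \textbf{Descent:} unless the speed is nearly minimal, some variation of size $s$ lowers it by an amount proportional to $s$ (Theorem \ref{t:descent}).
\item \textbf{Convexity:} on variations of size $s$ the speed is convex up to $Ms^{4/3}$ (Lemma \ref{l:subgrad}).
\end{enumerate}
The Beltrami differentials in the proof of Theorem \ref{t:descent} may be very rough, but the algorithm never computes them. It stores only the coordinates of the nodes, and builds each mesh afresh. So the meshes do not grow from one iteration to the next. The following lemma, proved in Appendix \ref{a:lemmas}, finds a good variation from values of $\phi$ alone.

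\begin{lem}\label{l:search}
Given a tame chain with rational nodes and $0<s\le1/M$, one can find a rational variation $u$ with $\|u\|\le s$ and
$$\phi(u)\le\min_{\|u'\|\le s}\phi(u')+Ms^{4/3},$$
deterministically and in time polynomial in $N$, $m$, $1/s$ and the length of the data.
\end{lem}

Fix one value of $M$ that is valid in all the preceding statements. We may assume that $1/\eps$ is an integer. Set
$$s=\Big(\frac{\eps^2}{8M^2}\Big)^3,\qquad\sigma=\frac{s\eps^2}{4M},\qquad m=\lceil M/\sigma\rceil .$$
Then $Ms^2+Ms^{4/3}\le\sigma$ and $M/m\le\sigma$.

\medskip\noindent\textbf{Algorithm 1} (approximation of the Teichm\"uller map).
\begin{enumerate}
\item Bisect the segments of the input path until consecutive vertices $Y_0=X,Y_1,\dots,Y_T=Y$ satisfy $|x(Y_{j+1})-x(Y_j)|_{Y_j}\le1/(4mM)$. Start with the constant chain at $X$.
\item For $j=1,\dots,T$, replace the last node by $Y_j$ and repeat the following round until it is rejected.
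\begin{enumerate}
\item Find $u$ by Lemma \ref{l:search}.
\item Round the interior nodes of $\ZZ+u$ to a fixed dyadic grid, fine enough to change $J$ by at most $\sigma/4$.
\item Compute the old and the new speed to within $\sigma/4$. Accept the new chain if the computed speed has dropped by at least $\sigma$.
\end{enumerate}
\item Cut the polygonal path through the final chain into pieces of equal duration $t\le(\eps/N)^C$, with $1/t$ a multiple of $m$. Apply Theorem \ref{t:feas} with $\eta=\eps$ to each piece. Return these maps and the computed speed.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:main}]
The input path has length at most $M$. In case (H) this follows from Lemma \ref{l:chart}(1) and (3). In case (S), each $z_i-z_j$ moves affinely along a segment, with modulus between $e^{-M}$ and $e^M$. So $\int|d(z_i-z_j)|/|z_i-z_j|\le CM$, and Lemma \ref{l:chart}(3) applies. By Lemma \ref{l:local}(2), every piece created by a bisection has at least inverse polynomial length. Hence $T$ is polynomial. By Lemma \ref{l:chart}(1), the norms $|\cdot|_Z$ are within a factor $e^M$ of the Euclidean norm. So the $Y_j$ and the grid points need only polynomially many bits.

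Suppose a round starts with a tame chain ending at $Y_j$. If $J\ge d(X,Y_j)+\eps$, then by Theorem \ref{t:descent} and Lemma \ref{l:search}, step (a) lowers $J$ by at least $4\sigma-\sigma-\sigma=2\sigma$. The round is then accepted. Conversely, every accepted round lowers $J$ by at least $\sigma/2$, so the chain stays tame. After $O(\sigma^{-1}\log N)$ rounds one is rejected, and at that moment
$$J<d(X,Y_j)+\eps\le\tfrac12\log N+1 .$$
Moving the last node to $Y_{j+1}$ raises $J$ by at most $1$. By induction all chains kept by the algorithm are tame, and the total time is $(N/\eps)^{O(1)}$.

For the final chain, \eqref{e:upper} gives $d(X,Y)-\sigma\le J<d(X,Y)+\eps$. Dilatations are submultiplicative, so the composition of the maps from step (3) satisfies
$$\tfrac12\log K(\Phi)\le J+M/m+\eps\le d(X,Y)+3\eps .$$
Running the algorithm with $\eps/12$ in place of $\eps$ gives both assertions.
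\end{proof}

\subsection{Polygons}

\begin{proof}[Proof of Corollary \ref{c:polygons}]
Normalize both configurations by affine maps, and move the points linearly. The order is preserved, and all gaps stay between $2^{-Cb}$ and $2^{Cb}$. We claim that any two configurations $Z,Z'$ on this path have $K^*(Z,Z')=O(nb^2)$. Then some $N=O(b^3)$ is admissible.

By uniqueness, the extremal map commutes with complex conjugation, so its differential $q\in Q(Z)$ is real on $\R$. In the upper half-plane $q$ is holomorphic, so no trajectory ray contained in it is closed or recurrent \cite{St}. Thus every non-critical horizontal trajectory crosses the half-plane and closes up with its mirror image. The sphere therefore splits into at most $n-3$ horizontal cylinders. One of them has area at least $1/n$. Let $a$ be its circumference and $c$ its core curve. The cylinder itself gives $\Ext_Z(c)\le na^2$. The stretched flat metric of unit area on $Z'$ gives $\Ext_{Z'}(c)\ge K^*(Z,Z')a^2$.

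The curve $c$ meets $\R\cup\{\infty\}$ twice. So it separates two blocks of cyclically consecutive marked points, each containing at least two points. The complement of the two closed arcs spanned by the blocks is a Teichm\"uller ring of modulus at least $1/(Cb)$. Every ring separating two marked points from two others has modulus at most $Cb$. Both bounds are standard \cite{Ah2}. Hence $1/(Cb)\le\Ext(c)\le Cb$ on $Z$ and on $Z'$, and the claim follows.

It remains to make the output preserve the half-plane. Run the algorithm with real variations only. Theorem \ref{t:descent} still applies. Indeed, the extremal maps in its proof commute with conjugation, $\kappa'$ may be averaged with its reflection, and all other steps preserve symmetry, so the variation produced is real. In Theorem \ref{t:feas} the triangulation is symmetric. By convexity of $U(k)$ we may replace $v(z)$ by $\frac12\big(v(z)+\overline{v(\bar z)}\big)$. Each factor $\id+tv$ then preserves the upper half-plane.
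\end{proof}

\subsection{Closed surfaces}

\begin{proof}[Proof of Corollary \ref{c:closed}]
The bounds on the coordinates hold along the straight segment. By the collar lemma \cite{Bu}, the pants curves have disjoint collars of width at least $L^{-C}$, and the systole is at least $L^{-C}$. The right-angled hexagons that make up the pants have all sides in $[L^{-C},C\log L]$. Each is convex, has diameter $O(\log L)$, and contains a disc of radius $L^{-C}$.

For two surfaces on the segment, map the boundaries of corresponding hexagons to each other with constant speed on each side. Extend by coning from the centres of these discs. This gives $L^{O(1)}$-bi-Lipschitz maps between corresponding pants. Along each pants curve they disagree by a twist of size $L^{O(1)}$, which we spread linearly over the collar. Thus $K^*\le L^{O(1)}$ along the segment, and some $N=(bL)^{O(1)}$ is admissible.
\end{proof}

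\appendix
\section{}\label{a:lemmas}

\begin{proof}[Proof of Lemma \ref{l:mesh}]
We use a net and its Delaunay triangulation. See \cite{DDLPT} for efficient constructions of this kind, and \cite{BDG} for the use of perturbation.

The plane $\HH$ is tiled by right-angled hexagons in $4g-4$ orbits. By Lemma \ref{l:chart}(1) and the hexagon formula \cite{Bu}, their sides lie in $[e^{-M},M]$. Each is covered by $M$ unit discs. A disc of bounded radius contains at most $M$ points of a $\Gamma$-orbit, by the systole bound. It therefore meets at most $M$ tiles. So a search across sides lists in polynomial time all tiles near a given point of a known tile, or near a segment of length $M$ starting there. Distances need only be tested with tolerance $1$. The isometries encountered are products of polynomially many gluing maps, so polynomially many digits suffice.

Take an $h/10$-dense set of polynomially many candidates in the $4g-4$ hexagons. Process them in turn. Keep a candidate if its distance from the orbits of the points already kept, computed to within $h/10$, exceeds $h$. When keeping it, move it by at most $h/10$ so that it lies at distance at least $h/C$ from every circle or line, in the disc model, through three earlier points within distance $10h$. There are boundedly many such curves, so a suitable position exists on a grid of bounded size.

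The resulting invariant set is $h/2$-separated and $2h$-dense. Its Delaunay triangles have sides at least $h/2$ and circumradii at most $2h$, which gives the required bounds. They are found by local empty-circle tests, and the perturbation makes these tests decidable at finite precision.

For the triples, let $M$ bound the diameters of the tiles. From one vertex $a$ in each orbit, follow three rays at mutual angles $2\pi/3$ for distance $M+12$. A tile within distance $1$ of the end of a ray lies in the half-plane beyond the perpendicular to the ray at distance $10$. This tile has a side on a lifted pants curve. That geodesic has an endpoint on the ideal boundary of the half-plane, hence within visual angle $1/10$ of the ray. Choose such an endpoint for each ray, and extend by equivariance.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:search}]
We run projected subgradient descent with subgradients estimated by finite differences. For convex functions Lee, Sidford and Vempala \cite{LSV} take the differences at a random point. Here a local search finds a suitable point deterministically.

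The norm $\|u\|$ is the largest modulus of polynomially many rational linear forms. Diagonalize the sum of their squares over the rationals and rescale by powers of two. In the resulting coordinates, $\|\cdot\|$ and the Euclidean norm $|\cdot|$ agree up to a polynomial factor. Let $\mathcal C=\{\|u\|\le s\}$, a rational polytope. Let $\Lambda=(Nm)^{O(1)}$ bound this factor, the dimension and the diameter of $\mathcal C$. Let it also bound the Euclidean Lipschitz constant of $\phi$ and the Euclidean constants in Lemma \ref{l:subgrad}. Put $\eta=s^2/\Lambda^2$, and let $h$ be a sufficiently high fixed power of $\eta$.

\emph{Approximate subgradients.} Given $u\in\mathcal C$, consider
$$\psi(y)=\phi(y)-\Lambda|y-u|^2/\eta$$
on the coordinate grid of mesh $h$ through $u$. Evaluate it to within $h^2/4$ by Theorem \ref{t:feas}. Starting from $u$, move to a neighbour $y\pm he_i$ as long as this raises the computed value by at least $h^2$. Each move raises $\psi$ by at least $h^2/2$. The inequality $\psi(y)\ge\psi(u)$ forces $|y-u|\le\eta$ and $\psi(y)\le\psi(u)+\Lambda\eta$. So the search stops after at most $2\Lambda\eta/h^2$ moves, at a point $y$ where
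$$\phi(y+he_i)+\phi(y-he_i)-2\phi(y)\le(3+2\Lambda/\eta)h^2\quad\text{for all }i.$$
By \eqref{e:subgrad},
$$\frac{\phi(y)-\phi(y-he_i)}h-\Lambda h^{1/3}\le p_y(e_i)\le\frac{\phi(y+he_i)-\phi(y)}h+\Lambda h^{1/3}.$$
The two quotients differ by at most $(3+2\Lambda/\eta)h$ from above. Hence the vector $\tilde p$ of computed forward quotients is within $\eta/2$ of $p_y$. Now use \eqref{e:subgrad} in the norm $\|\cdot\|$, with $\|y-u'\|\le3s$. For every $u'\in\mathcal C$, and any $\tilde p$ within $\eta$ of $p_y$, it gives
\begin{equation}\label{e:approxsub}
\phi(u)\le\phi(u')+\langle\tilde p,u-u'\rangle+Ms^{4/3}+3\Lambda\eta .
\end{equation}

\emph{Descent.} Let $u^0=0$. Let $u^{j+1}$ be the Euclidean projection of $u^j-\eta\tilde p^{\,j}$ to $\mathcal C$, where $\tilde p^{\,j}$ is computed at $u^j$. The projection is a convex quadratic program, solvable in polynomial time \cite{KTK}. To keep bit lengths bounded, first alter $\tilde p^{\,j}$ by at most $\eta/2$ so that $u^j-\eta\tilde p^{\,j}$ lies on a fixed dyadic grid. For $u'\in\mathcal C$,
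$$|u^{j+1}-u'|^2\le|u^j-u'|^2-2\eta\langle\tilde p^{\,j},u^j-u'\rangle+4\eta^2\Lambda^2 .$$
Summing over $\lceil\eta^{-2}\rceil$ steps shows that $\langle\tilde p^{\,j},u^j-u'\rangle\le3\Lambda^2\eta=3s^2$ for some $j$. Take $u'$ to minimize $\phi$ on $\mathcal C$, and apply \eqref{e:approxsub}. The iterate with the least value of $\phi$, computed to within $s^2$, has the required property.
\end{proof}

\end{document}
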